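\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\BT}{\ensuremath{\mathsf{BT}}}
\newcommand{\BTInf}{\ensuremath{\mathsf{BT}^{\infty}}}
\newcommand{\NW}{\ensuremath{\mathsf{NW}}}
\newcommand{\Clos}{\mathsf{Clos}}
\newcommand{\Res}{\ensuremath{\mathsf{Resolve}}}
\newcommand{\Comp}{\mathsf{Compress}}
\newcommand{\R}{\mathsf{R}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Soundness and Completeness of \BT\ without Determinizing Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The system \BT\ of Dekker, Kloibhofer, Marti and Venema is a cyclic calculus for the modal $\mu$-calculus in which every formula carries a tuple of binary strings. Its soundness and completeness were derived from a determinization theorem for parity automata. We give a short proof that uses no automata. The main observation is that an annotation, padded with zeros, is a binary number of bounded length which along a $\nu$-trail can drop only when a $1$ is deleted. The leftmost position where this happens infinitely often provides the witness required by the soundness condition of \BT.

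\keywords{modal mu-calculus \and annotated sequents \and non-wellfounded and cyclic proofs \and completeness}
\end{abstract}

\section{Introduction}

\paragraph{The modal $\mu$-calculus}
Adding least and greatest fixpoints to modal logic yields the modal $\mu$-calculus \cite{Kozen}. Its basic cut-free calculus is the system \NW, which comes from the tableau games of Niwi\'nski \& Walukiewicz \cite{NW}. An \NW\ proof may be infinite, provided that each infinite branch carries a \emph{$\nu$-trail}: a sequence of formulas governed by a greatest fixpoint.

\paragraph{Annotated derivation systems}
Annotations allow one to check such a condition without following individual formulas. Jungteerapanich \cite{Jung} and Stirling \cite{Stirling} took theirs from Safra's construction \cite{Safra}. Dekker, Kloibhofer, Marti \& Venema \cite{DKMV} designed a determinization based on binary trees, and obtained from it an infinitary system \BTInf\ and a cyclic system \BT. Their main theorem says that both systems prove exactly the valid sequents.

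Their proof has several layers. They verify the construction for B\"uchi automata, extend it to parity automata, and apply it to an automaton that guesses a $\nu$-trail. They then sketch how the runs of the resulting automaton match the branches of a derivation. For the cyclic system they also use the existence of regular \NW\ proofs.

\paragraph{Our contribution}
We prove the same theorem, for the same systems and for all formulas, guarded or not, by arguing directly about the rules. There are three steps.
\begin{enumerate}
\item A branch with a $\nu$-trail is successful (Lemma~\ref{l:complete}). We read the annotation on the trail as one binary number, which treats all priorities together.
\item A successful branch has a $\nu$-trail (Lemma~\ref{l:sound}). If the witness of success is as long as possible, then any trail supplied by K\"onig's Lemma will do.
\item Every \BTInf\ proof can be pruned to a \BT\ proof (Lemma~\ref{l:cyclic}), so regular \NW\ proofs are not needed.
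\end{enumerate}
The first two steps replace all the automata theory of \cite{DKMV}. Like that paper we start from the soundness and completeness of \NW, and we use none of its own results.

\paragraph{Related work}
Comparing the histories of runs lexicographically is the idea behind reduced split trees and profile trees \cite{KW,FKVW,LP,Wilke}, and it is built into the rules of \BT. Looking at the most significant position that is disturbed infinitely often is familiar from progress measures \cite{Jurdzinski}. Lemma~\ref{l:sound} keeps two ideas from the determinization proof in \cite{DKMV}: K\"onig's Lemma is applied to the formulas whose strings extend the witness, and a string that receives only zeros cannot grow, trailing zeros aside. It dispenses with the selection of a leftmost run. The queue in Lemma~\ref{l:cyclic} is an appearance record in the style of Gurevich \& Harrington \cite{GH}. It does the job of the \emph{control} in \cite{Jung,Stirling,AEL}, and the possibility of adding a control to \BT\ is noted in \cite{DKMV}. For other uses of determinization in this area see Leigh \& Wehr \cite{LW} and Tamura \cite{Tamura}, and for annotated systems in general see Kloibhofer's thesis \cite{Kloibhofer}. We know of no earlier proof for \BT\ that avoids determinization.

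\paragraph{Overview of paper}
Section~\ref{s:prelim} recalls \NW. Section~\ref{s:bt} defines the two annotated systems and proves the theorem. For readers who prefer not to import the result on \NW, the appendix derives it from standard facts about games.

\section{Preliminaries}\label{s:prelim}

\paragraph{Binary strings}
We write $s\sqsubseteq t$ if the binary string $s$ is a prefix of $t$, and $s\sqsubset t$ if it is a proper prefix. An \emph{antichain} is a set of strings none of which is a proper prefix of another. The set $0^*$ consists of the strings without a $1$, including the empty string $\epsilon$.

\paragraph{Modal $\mu$-calculus}
Formulas are built from literals $p,\bar p$ and constants $\bot,\top$ by $\lor,\land,\Diamond,\Box,\mu x,\nu x$, where bound variables are not negated. They are interpreted in Kripke models as usual. The \emph{unfolding} of $\eta x.\phi$, for $\eta\in\{\mu,\nu\}$, is $\phi[\eta x.\phi/x]$. A \emph{trace} is a sequence of formulas in which each step passes to a direct boolean or modal subformula, or unfolds a fixpoint formula.

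Throughout we fix a finite non-empty set $\Phi$ of formulas. Its closure $\Clos(\Phi)$ under these steps is finite, say of size $n$. As in \cite{DKMV}, we also fix \emph{priorities} $\Omega(\eta x.\phi)\in\omega$ for the fixpoint formulas in $\Clos(\Phi)$. They are even exactly for $\eta=\nu$, and an infinite trace is governed by a greatest fixpoint iff the least priority that it unfolds infinitely often is even. Put $K=\{0,2,\dots,m\}$, where $m$ is the largest even priority, or $0$ if there is none.

\paragraph{Non-wellfounded proofs}
A \emph{derivation} is a possibly infinite tree of rule applications, which we read from the root upwards. The \emph{discharge rule} has one premise, equal to its conclusion. A leaf above this premise that carries the same sequent may be \emph{discharged}, and then it has a \emph{back edge} to the discharge node, its \emph{companion}. All other leaves are axioms. A non-empty set $S$ of nodes is \emph{strongly connected} if for all $u,v\in S$ there is a path of positive length from $u$ to $v$ within $S$, made of upward edges and back edges.

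\paragraph{The \NW\ proof system}
Sequents are subsets of $\Clos(\Phi)$. The axioms are $p,\bar p,\Gamma$ and $\top,\Gamma$, and the other rules are\footnote{Our arguments work whether or not a principal formula may also be kept as a side formula.}
\[
\R_\lor\,\frac{\phi,\psi,\Gamma}{\phi\lor\psi,\Gamma}\qquad
\R_\land\,\frac{\phi,\Gamma\quad\psi,\Gamma}{\phi\land\psi,\Gamma}\qquad
\R_\Box\,\frac{\phi,\Gamma}{\Box\phi,\Diamond\Gamma,\Delta}\qquad
\R_\eta\,\frac{\phi[\eta x.\phi/x],\Gamma}{\eta x.\phi,\Gamma}
\]
Each rule \emph{links} formulas of its conclusion to formulas of its premises. The rule $\R_\Box$ links $\Box\phi$ to $\phi$, and each $\Diamond\chi\in\Diamond\Gamma$ to $\chi$. The other rules link the principal formula to the formulas it produces, and each side formula to itself. A \emph{trail} on a branch is a path of links that starts at the root. It \emph{unfolds} priority $p$ whenever it passes from a principal formula of priority $p$ to its unfolding. It is a \emph{$\nu$-trail} if the least priority that it unfolds infinitely often exists and is even. An \emph{\NW\ proof} is a derivation in these rules with a $\nu$-trail on every infinite branch.

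\begin{theorem}\label{t:nw}
$\bigvee\Phi$ is valid iff $\Phi$ has an \NW\ proof.
\end{theorem}
For guarded formulas this is due to Niwi\'nski \& Walukiewicz \cite{NW}. Afshari \& Leigh \cite{AL} observe that the general case follows from \cite{Studer,FL}. A proof is included in the appendix.

\section{\BT\ proofs}\label{s:bt}

\subsection{Proof systems}

The definitions in this subsection are those of \cite{DKMV}. An \emph{annotation} is a tuple $\sigma=(\sigma_k)_{k\in K}$ of binary strings, and we call $\sigma_k$ its \emph{$k$-string}. Strings, and then tuples, are ordered lexicographically. An \emph{annotated sequent} $\Gamma$ is a finite set of annotated formulas $\phi^\sigma$ with $\phi\in\Clos(\Phi)$. In $\Phi^\epsilon$ all strings are empty.

Let $\Gamma_k$ be the set of $k$-strings in $\Gamma$. A string \emph{occurs} in $\Gamma_k$ if it is a prefix of a member of $\Gamma_k$. Let $z(\Gamma_k)$ be the shortest string in $0^*$ that is not a proper prefix of a member of $\Gamma_k$. This is the minimal leaf of the tree spanned by $\Gamma_k$, with that leaf added if it is missing.

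The \emph{logical} rules are those of \NW. They copy annotations along links, except for
\[
\R_\mu\,\frac{\phi[\mu x.\phi/x]^{\sigma\upharpoonright p},\ \Gamma}{(\mu x.\phi)^\sigma,\ \Gamma}
\qquad\qquad
\R_\nu\,\frac{\phi[\nu x.\phi/x]^{(\sigma\upharpoonright p)\cdot 1_p},\ \Gamma^{\cdot 0_p}}{(\nu x.\phi)^\sigma,\ \Gamma}
\]
Here $p$ is the priority of the principal formula, and ${}\cdot b_p$ appends the bit $b$ to the $p$-string. The annotation $\sigma\upharpoonright p$ results from $\sigma$ by resetting each $\sigma_j$ with $j>p$ to $z(\Delta_j)$, where $\Delta$ is the whole conclusion.

There are two \emph{structural} rules. We describe how they turn a conclusion $\Gamma$ into the premise.
\begin{itemize}
\item \Res\ applies if $\phi^\sigma,\phi^\tau\in\Gamma$ and $\sigma>\tau$. It removes $\phi^\tau$.
\item $\Comp_k^{tb}$, for a string $t$ and a bit $b$, applies if $t$ occurs in $\Gamma_k$ and every member of $\Gamma_k$ that extends $t$ also extends $tb$. If $b=1$ it also requires $t\notin 0^*$. It replaces each $k$-string $tbr$ by $tr$. We call this a \emph{compression at $(k,t)$}.
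\end{itemize}
A sequent is \emph{normal} if no structural rule applies to it.

\begin{definition}
A \emph{\BT\ derivation} uses the logical rules, the structural rules and the discharge rule. \Res\ takes precedence over $\Comp$, and both take precedence over all other rules.

A pair $(k,s)$ is \emph{preserved} at a node with sequent $\Gamma$ if $s$ occurs in $\Gamma_k$ and the rule at the node is not a compression at any $(k,t)$ with $t\sqsubset s$. It \emph{progresses} at the node if the rule is $\Comp_k^{t1}$ for some $t\in s0^*$. It is preserved on a set of nodes if it is preserved at all of them, and progresses on the set if it progresses at one of them.
\end{definition}

\begin{definition}
An infinite branch is \emph{successful} if some pair is preserved from some node onwards and progresses infinitely often. A \emph{\BTInf\ proof} is a \BT\ derivation without discharges whose infinite branches are all successful. A \emph{\BT\ proof} is a finite \BT\ derivation in which every strongly connected set has a pair that is preserved and progresses on it.
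\end{definition}

\subsection{Trails and successful branches}

The lemmas of this subsection concern a single branch: a sequence of logical and structural rule applications that starts at $\Phi^\epsilon$ and respects the order of precedence.

\begin{lemma}\label{l:shape}
\begin{enumerate}
\item[(a)] For every sequent $\Gamma$ on a branch, each $\Gamma_k$ is an antichain.
\item[(b)] All strings on a branch have length at most $n+1$.
\item[(c)] Every sequence of consecutive structural rules is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An antichain $L$ remains one if we drop members, add $z(L)$, or replace each member by one or both of its one-bit extensions. A compression at $(k,t)$ keeps the strings that extend $t$ pairwise incomparable, and all other members are incomparable with $t$.

(b) In a normal sequent $\Gamma$ each formula has one annotation, so $|\Gamma_k|\le n$. Let $tb\sqsubseteq s\in\Gamma_k$. As $\Comp_k^{tb}$ does not apply, either $b$ is the first $1$ of $s$, or another member of $\Gamma_k$ branches off from $s$ at $t$. Hence $|s|\le 1+(n-1)=n$, and so $|z(\Gamma_k)|\le n$ too. A logical rule therefore produces strings of length at most $n+1$, and structural rules lengthen no string.

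(c) Each structural rule removes an annotated formula or at least one bit. \qed
\end{proof}

We extend links, and with them trails and $\nu$-trails, to the structural rules. A compression links every annotated formula to its updated version. \Res\ links every remaining formula to itself, and it links the removed $\phi^\tau$ to $\phi^\sigma$. A link of this last kind is a \emph{jump}. Every formula in a premise is the end of some link that is not a jump.

Now pad each string of an annotation with zeros on the right to length $n+1$, and concatenate these \emph{blocks} in the order $0,2,\dots,m$. We read the result as a binary number. The links of a trail act on it as follows.
\begin{enumerate}
\item[(N1)] Appending a $0$ does not change the number.
\item[(N2)] A jump increases it. Indeed, the first strings in which $\sigma$ and $\tau$ differ are incomparable under $\sqsubseteq$ by Lemma~\ref{l:shape}(a), so at the first differing bit $\sigma$ has $1$ and $\tau$ has $0$.
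\item[(N3)] Unfolding priority $p$ leaves the blocks $j<p$ unchanged. If $p$ is even, its effect on block $p$ is to turn a $0$ into a $1$.
\item[(N4)] A compression that affects the annotation deletes one bit and shifts the rest of that block to the left, filling up with $0$. If the deleted bit is $0$, the number does not decrease, since the next $1$ in the block, if any, moves left.
\end{enumerate}

\begin{lemma}\label{l:complete}
An infinite branch that carries a $\nu$-trail is successful.
\end{lemma}
\begin{proof}
Let $k$ be the least priority that the trail unfolds infinitely often, and start late enough that it unfolds no smaller one. Consider the number formed by the blocks $0,\dots,k$ of the annotation on the trail. By (N1)--(N4), it increases at every unfolding of priority $k$, and it can decrease only when a $1$ is deleted from it. As it is bounded, a $1$ is deleted infinitely often.

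Take the leftmost position at which a $1$ is deleted infinitely often, say in block $j$. Eventually no $1$ is deleted further left. From then on the number formed by the bits to the left of this position never decreases, so it becomes constant. Let $t$ be the part of this constant that lies in block $j$. Then $\Comp_j^{t1}$ is applied infinitely often. By its side condition $t\notin0^*$, so $t\in s0^*$ for a string $s$ ending in $1$. Thus $(j,s)$ progresses infinitely often.

Once the constant is reached, $(j,s)$ is also preserved. Since $s$ ends in $1$, it is a prefix of the unpadded $j$-string on the trail, and so it occurs. A compression at $(j,r)$ with $r\sqsubset s$ would delete one of the bits of this prefix. That bit cannot be a $1$, by the choice of the position. It cannot be a $0$ either, because the next $1$ of $s$ would move left and change $t$. \qed
\end{proof}

For example, in the derivation of $\nu x.\Box x$ the number runs through $000$, $100$ and then alternates between $110$ and $100$. The second bit is deleted infinitely often, and the proof returns $s=t=1$.

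\begin{lemma}\label{l:sound}
A successful branch carries a $\nu$-trail.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:shape}(b) we may choose a pair $(k,s)$ witnessing success with $s$ as long as possible. We work in a final segment on which it is preserved. Since it progresses, $s\notin0^*$. Call $\phi^\sigma$ \emph{marked} if $s\sqsubseteq\sigma_k$. Every sequent contains a marked formula.

Consider a link, not a jump, that ends in a marked formula. It unfolds no priority below $k$, as that would reset the $k$-string to a member of $0^*$. Moreover, it starts in a marked formula. If it appends a bit, this is because the old $k$-string is not a proper prefix of $s$, by Lemma~\ref{l:shape}(a). If it compresses $tbr$ to $tr\sqsupseteq s$, then $t$ and $s$ are comparable, and preservation gives $s\sqsubseteq t$.

By K\"onig's Lemma there is therefore an infinite path of marked formulas without jumps, and it extends backwards to a trail. This is a $\nu$-trail if it unfolds $k$ infinitely often. Suppose it does not. Then eventually its $k$-string changes only by gaining a $0$ or losing a bit. The position of the last $1$ in this string never moves right, and so becomes constant. From then on the string stays in $u0^*$ for a fixed $u$ ending in $1$, and there is no compression at any $(k,r)$ with $r\sqsubset u$. The strings $s$ and $u$ are comparable.

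\emph{Case $u\sqsubseteq s$.} The $k$-string on the trail stays in $s0^*$. Suppose that $\Comp_k^{t1}$ is applied with $t\in s0^*$. Then $t$ occurs, so by Lemma~\ref{l:shape}(a) our string is not a proper prefix of $t$. It therefore extends $t$ without extending $t1$, which the rule forbids. So $(k,s)$ stops progressing, a contradiction.

\emph{Case $s\sqsubset u$.} There is no more compression at any $(k,r)$ with $r\sqsubseteq s$, and $s$ is not a member of any $\Gamma_k$, by Lemma~\ref{l:shape}(a). Hence $s0$ occurs in every normal sequent, for otherwise $\Comp_k^{s1}$ would apply. It occurs in the other sequents too: each of them leads to a normal one by structural rules, and the structural rules still in use cannot make $s0$ appear. So $(k,s0)$ is preserved. As $\Comp_k^{s1}$ is no longer applied, $(k,s0)$ progresses whenever $(k,s)$ does. This contradicts the choice of $s$. \qed
\end{proof}

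\subsection{Soundness and Completeness}

\begin{lemma}\label{l:erase}
$\Phi$ has an \NW\ proof iff $\Phi^\epsilon$ has a \BTInf\ proof.
\end{lemma}
\begin{proof}
Structural rules do not change the underlying set of formulas, and logical rules are applied only where each formula has one annotation. So erasing annotations and structural steps turns a \BT\ derivation of $\Phi^\epsilon$ without discharges into an \NW\ derivation of $\Phi$. Every \NW\ derivation of $\Phi$ arises in this way: working upwards, apply structural rules for as long as possible, and then copy the next \NW\ rule.

By Lemma~\ref{l:shape}(c) the infinite branches of the two derivations correspond. A trail on an annotated branch erases to a trail that unfolds the same priorities. Every trail on the erased branch is of this form, because structural rules link each annotated formula to a copy of the same formula. Now apply Lemmas~\ref{l:complete} and~\ref{l:sound}. \qed
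\end{proof}

Together with Theorem~\ref{t:nw} this gives the result for infinitary proofs.

\begin{theorem}[Soundness and Completeness of \BTInf]\label{t:inf}
The sequent $\Phi^\epsilon$ has a \BTInf\ proof iff $\bigvee\Phi$ is valid.
\end{theorem}

\subsection{Cyclic \BT\ proofs}

\begin{lemma}\label{l:cyclic}
$\Phi^\epsilon$ has a \BT\ proof iff it has a \BTInf\ proof.
\end{lemma}
\begin{proof}
On an infinite path through a \BT\ proof, the nodes visited infinitely often form a strongly connected set. So some pair is eventually preserved on the path and progresses infinitely often. Unravelling the back edges and omitting the discharge steps therefore yields a \BTInf\ proof.

Conversely, take a \BTInf\ proof. Give each node a \emph{queue}, that is, a linear ordering of the finitely many pairs $(k,s)$ with $|s|\le n+1$. The queue at the root is arbitrary. The children of a node $v$ receive the queue of $v$, with the pairs not preserved at $v$ moved to the back in their existing order. Thus a pair preserved at $v$ does not move backwards, and it moves forwards unless all pairs ahead of it are preserved at $v$ too.

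Say that a node \emph{repeats} a proper ancestor if both have the same normal sequent and the same queue, and some pair is preserved and progresses on the path between them. Every infinite branch contains a repeat, since it is successful and, by Lemma~\ref{l:shape}, some normal sequent recurs on it infinitely often with the same queue. Cut every branch at its first repeat. The remaining tree is finite by K\"onig's Lemma. Discharge each new leaf at an ancestor that it repeats, giving the inserted discharge node the queue of that ancestor. Discharge nodes and discharged leaves then have the same queue and the same preserved pairs as their successors.

Call the path from a companion up to one of its discharged leaves a \emph{loop}, and choose for each loop a pair that is preserved and progresses on it. This pair never moves backwards along the loop, and the queues at the two ends agree. So it keeps one position, the \emph{rank} of the loop, and all pairs ahead of it are preserved on the loop as well.

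Let $S$ be strongly connected. Every $v\in S$ lies on a loop contained in $S$. To see this, follow a closed path through $v$ within $S$, up to its first back edge that leads to $v$ or to an ancestor of $v$. This edge starts at a leaf $l$ in the subtree of $v$, so $v$ lies on the loop of $l$. A path within $S$ from the companion of $l$ to $l$ visits the whole loop, because a subtree can be entered only through its root.

Choose a loop in $S$ of least rank $r$. At every node of $S$ the first $r$ pairs in the queue are preserved, so they stay in place along every edge. Hence they are the same throughout $S$. The $r$-th pair is preserved on $S$ and progresses on the chosen loop. \qed
\end{proof}

Theorem~\ref{t:inf} and Lemma~\ref{l:cyclic} give the main theorem.

\begin{theorem}[Soundness and Completeness of \BT]
The sequent $\Phi^\epsilon$ has a \BT\ proof iff $\bigvee\Phi$ is valid.
\end{theorem}

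\section{Conclusions and Future Work}

Determinization explains where the rules of \BT\ come from, but it is not needed to justify them. The annotations along a $\nu$-trail already determine a witness of success, and a longest witness leads back to a $\nu$-trail.

We have not reproved the determinization theorems of \cite{DKMV}, nor the bound on the height of proofs given there, since the main theorem does not depend on them. Lemmas~\ref{l:complete} and~\ref{l:sound} use very little about formulas. We therefore expect them to adapt to the binary tree automata themselves, and to annotated systems for other fixpoint logics.

\appendix
\section{Appendix: Soundness and Completeness of \NW}

We prove Theorem~\ref{t:nw}, which \cite{DKMV} quotes from the literature. The argument is that of \cite{NW}, arranged so as to cover unguarded formulas. We claim no novelty for it.

The \emph{evaluation game} on a Kripke model has positions $(\phi,w)$, with $\phi\in\Clos(\Phi)$ and $w$ a state. Verifier chooses at $\lor$ and $\Diamond$, Falsifier chooses at $\land$ and $\Box$, and fixpoint formulas are unfolded. A player who cannot move loses. At a literal or constant, Verifier wins iff it is true. She wins an infinite play iff the least priority unfolded infinitely often is even. We use two standard facts.
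\begin{itemize}
\item Falsifier has a winning strategy from $(\phi,w)$ iff $\phi$ is false at $w$, and one positional strategy wins from all such positions \cite{EJ,Venema}.
\item In a two-player game of perfect information with a Borel winning condition, one of the players has a winning strategy \cite{Martin}.
\end{itemize}

\paragraph{Soundness}
Suppose that $\Phi$ has an \NW\ proof and that all its formulas are false at some state. Climb the proof while keeping a state at which the whole current sequent is false. At $\R_\land$ take the conjunct chosen by Falsifier's positional strategy, and at $\R_\Box$ move to the successor that it chooses. No axiom is reached, so we obtain an infinite branch. A $\nu$-trail on this branch gives a play that follows the strategy and is won by Verifier, a contradiction.

\paragraph{Completeness}
Consider the game that starts at $\Phi$, in which Prover picks an \NW\ rule application with the current conclusion and Refuter picks a premise. A player who cannot move loses, and Prover wins an infinite play iff it carries a $\nu$-trail. This condition is Borel: if plays are annotated in a fixed way as in Lemma~\ref{l:erase}, it is equivalent to success by Lemmas~\ref{l:complete} and~\ref{l:sound}. A winning strategy for Prover is an \NW\ proof. So assume that Refuter has a winning strategy $f$. We build a countermodel from plays that follow $f$.

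Call literals, constants and formulas beginning with a modality \emph{inert}. Let $P$ be a finite play ending in a sequent $\Gamma_P$. Extend it to a play $P^+$ in which Prover cycles through the non-inert formulas of $\Clos(\Phi)$, decomposing or unfolding each one that is present on its turn. She stops if only inert formulas remain. In this extension every non-inert formula that is present eventually becomes principal, and inert formulas never disappear.

A \emph{passage} is a finite path of links in $P^+$ from a formula of $\Gamma_P$ to an inert formula. Its \emph{type} consists of these two formulas and the least priority it unfolds, if any. There are finitely many types. So there is a finite play $P^*$ between $P$ and $P^+$ such that the type of every passage is also the type of a passage ending in the last sequent $\Gamma_P^*$ of $P^*$.

The states of the model are generated from the initial play $P_0$ as follows. For each $\Box\chi\in\Gamma_P^*$, the state $P$ has one successor, obtained by extending $P^*$ with $\R_\Box$ applied to $\Box\chi$ and all diamond formulas. Let a variable $q$ be true at $P$ iff $\bar q\in\Gamma_P^*$. Since $f$ is winning, $\Gamma_P^*$ is not an axiom, so its literals and constants are false at $P$.

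From a position $(\phi,P)$ with $\phi\in\Gamma_P$, Falsifier follows the evaluation play along the links of $P^+$. He waits until the current formula is principal, and at a conjunction he copies Refuter's choice. If an inert formula is reached, it belongs to $\Gamma_P^*$. At a literal or constant he wins. At $\Box\chi$ he takes the successor $Q$ made for this formula, and at $\Diamond\chi$ Verifier takes some successor $Q$ or loses. In both cases $\chi\in\Gamma_Q$, and he continues in the same way.

Consider an infinite evaluation play from $(\phi,P_0)$, with $\phi\in\Phi$, that follows this strategy. If it eventually stays at one state $P$, then it follows an infinite path of links in $P^+$, which extends backwards to a trail. Otherwise it visits states $P_0,P_1,\dots$, whose union is an infinite play following $f$. Replacing its passage at each $P_i$ by one of the same type that ends in $\Gamma_{P_i}^*$, we obtain a trail on this union. In both cases the trail and the evaluation play have the same least priority unfolded infinitely often. This priority is odd, because $f$ is winning. So Falsifier wins, and $\bigvee\Phi$ is false at $P_0$. \qed

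\end{document}
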